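# Exceptional Dehn surgery on all chain links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-hyperbolic Dehn surgeries on closed chain links with any number of components and any amount of twisting. Up to blow-ups and blow-downs, such a surgery is of one of three elementary types, or is one of Martelli's exceptional surgeries on the minimally twisted seven-chain link, or belongs to a single new two-parameter family on the minimally twisted eight-chain link. With nine or more components, every reduced surgery is hyperbolic. The proofs use no computer calculation.

## 1. Introduction

A compact orientable 3-manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. A surgery is *exceptional* if its result is not hyperbolic.

### Previous results

Martelli and Petronio [MP] classified the exceptional surgeries on the alternating three-chain link. Martelli, Petronio and Roukema [MPR] did so for the minimally twisted five-chain link. The strongest result I know is due to Martelli [M], who classified all exceptional surgeries on the minimally twisted chain links with six and seven components, and hence on their blow-downs. The last two classifications are computer-assisted, and all three concern finitely many links. Chains with one or two components are two-bridge knots and links, whose surgeries are studied in [BW, IJM].

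Here we treat all chain links at once.

### Notation

In $D^2\times\mathbb R$, with coordinates $(x,y,z)$, let $L_i$ ($i\in\mathbb Z$) be the ellipse centred at $(0,0,i)$ with horizontal semi-axis $1/2$ and vertical semi-axis $3/4$. It lies in the plane $y=0$ for even $i$ and in $x=0$ for odd $i$. Let $\theta$ be the angle about the $z$-axis, measured in quarter turns.

For $n\ge1$ and $t\equiv n \pmod 2$, the screw motion $g(\theta,z)=(\theta+t,z+n)$ preserves this infinite chain. The quotient by $g$ is a solid torus with boundary
$$T=\mathbb R^2/\langle(4,0),(t,n)\rangle .$$
Attach a solid torus $J$ with meridian $\gamma=(t,n)$. The result is $S^3$, and the $L_i$ project to the *chain link* $C(n,t)$. The minimally twisted chain links are those with $|t|\le1$. Thus [MPR] treats $C(5,1)$, and [M] treats $C(6,0)$ and $C(7,1)$.

A *datum* $(r;t)$ consists of $t$ and a word $r=(r_1,\dots,r_n)$ in $\mathbb Q\cup\{\infty,\emptyset\}$, extended periodically. Let $M(r;t)$ be the corresponding surgery on $C(n,t)$, where $\emptyset$ means unfilled. Framings are given by the flat discs bounded by the $L_i$; for $n\ge2$ these are the usual framings.

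Two data are *equivalent* if they are related by cyclic shifts, by the mirror move $(r;t)\leftrightarrow(-r;-t)$, and by blow-ups and blow-downs
$$(\dots,a,b,\dots;t)\ \leftrightarrow\ (\dots,a+\varepsilon,\varepsilon,b+\varepsilon,\dots;t+\varepsilon),\qquad \varepsilon=\pm1 .$$
Blowing down a ring clasps its two coplanar neighbours, which accounts for the quarter turn. We orient $\theta$ so that the sign is as displayed. Moves are applied periodically, so one entry may change twice when $n$ is small. The symbols $\infty,\emptyset$ are unaffected by adding integers. Equivalent data give homeomorphic manifolds.

We use two composite moves, for $n\ge 2$:
$$\text{flip:}\quad(\dots,a,2\varepsilon,b,\dots;t)\to(\dots,a-\varepsilon,-2\varepsilon,b-\varepsilon,\dots;t-2\varepsilon),$$
$$\text{3-move:}\quad(\dots,a,3,b,\dots;t)\to(\dots,a-1,-2,-2,b-1,\dots;t-3).$$

A datum is *reduced* if its periodic word has no entry $\infty,0,\pm1$ and no string $\pm(2,3,\dots,3,2)$, where the number of 3's may be zero.

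### New results

**Theorem A.** *For every $n$ and $t$, the surgery $M(r;t)$ is exceptional if and only if $(r;t)$ is equivalent to one of the following:*

1. *a datum with an entry $\infty$;*
2. *a datum with $n\ge3$ containing a string $(a,0,b)$ with $a,b\in(\mathbb Q\setminus\mathbb Z)\cup\{\emptyset\}$;*
3. *a datum with $n=2$ and an entry $0$, or with $n=1$ and $r_1\in\{0,\pm1,\pm2\}$;*
4. *an exceptional surgery on $C(7,1)$;*
5. *$\left(\tfrac12,2,\tfrac12,\alpha,-\tfrac12,-2,-\tfrac12,\beta;\,0\right)$, with $\alpha,\beta$ arbitrary.*

The proof gives a finite procedure that either reaches one of the types (1), (2), (3), (5), reaches a datum on $C(7,1)$, or certifies hyperbolicity. Type (4) is listed in [M], so the classification is complete. Our proofs do not use [M].

**Theorem B.** *Let $(r;t)$ be reduced.*

- *(a) If $n\ge9$, then $M(r;t)$ is hyperbolic.*
- *(b) If $n=8$, then $M(r;t)$ is exceptional if and only if flips and a cyclic shift turn $(r;t)$ into type (5).*
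- *(c) If $n+|t|\ge10$ and no entry is $\pm2$ or $\pm3$, then $M(r;t)$ is hyperbolic.*

The bound in (a) is sharp. Moreover, for non-integral rational $\alpha,\beta$, datum (5) is not equivalent to any shorter datum. Indeed, its six non-integral entries persist under all moves. So does the absolute determinant of the linear chain of integers between two consecutive non-integral entries. Two of these determinants equal 2, whereas the empty chain has determinant 1.

### Method

We fill the rings first and treat $J$ as the last filling. We then use combinatorial area, due to Casson and Lackenby [L], with the angled blocks of Futer and Guéritaud [FG]. The use of singular punctured surfaces follows Agol [A] and Lackenby [L]. Similar solid tori appear in the work of Guéritaud–Schleimer [GS] and Ham–Purcell [HP]. Reduced integer words are the geodesic continued fractions of [BHS].

The new ingredients are three weighted length estimates and an exact analysis of the critical equality cases. We use geometrization and Thurston's hyperbolic Dehn filling theorem freely.

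## 2. A decomposition into blocks

Write $M=M(r;t)=X\cup_T J$.

Let $P$ be the torus $(\mathbb R/2\mathbb Z)^2$ minus a small open disc about the origin. In $P\times\mathbb R$, let $c_i$ be the circle $\{x=1,z=i\}$ for even $i$ and $\{y=1,z=i\}$ for odd $i$.

**Lemma 1.** *The exterior of $\bigcup L_i$ in $D^2\times\mathbb R$ is homeomorphic to the exterior of $\bigcup c_i$ in $P\times\mathbb R$. The homeomorphism commutes with the screw motions and preserves the boundary coordinates $(\theta,z)$. It takes the meridian of $L_i$ to a parallel of $c_i$ in $P\times\{i\}$, and the longitude of $L_i$ to the meridian of $c_i$.*

*Proof.* The reflections $x\mapsto-x$, $y\mapsto-y$, $z\mapsto 2i-z$ and the involution $\tau(x,y,z)=(y,x,1-z)$ act on both exteriors. The group they generate contains the screw motions. Chambers for the reflections are the parts of the exteriors in $\{x,y\ge0,\ 0\le z\le1\}$ and in $[0,1]^3$.

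Both chambers are combinatorially a cube with three skew edges truncated. Match their faces as follows.

- The faces $z=0$ and $z=1$ correspond to themselves.
- The parts of the planes $x=0$, $y=0$ outside the ellipses correspond to the faces $x=0$, $y=0$ of the cube.
- The parts inside the ellipses correspond to $x=1$, $y=1$.

Choose a homeomorphism realizing this matching, commuting with $\tau$ and preserving $(\theta,z)$ on the outer boundary. Extend it by reflections. The meridian of $L_0$ lies in $z=0$, and its longitude lies in its spanning disc, which goes to $y=1$. This gives the statement about slopes. ∎

Let $a_i\subset P\times\{i\}$ be the arc $x=0$ for even $i$ and $y=0$ for odd $i$. Choose equivariantly a surface $F_i$ that is the graph of a function $P\to[i,i+1]$, equal to $i$ exactly along $a_i$ and to $i+1$ exactly along $a_{i+1}$. Cut along these arcs, $F_i$ is a square with truncated corners.

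We call the $a_i$ *edges* and the $F_i$ *faces*. The region between $F_{i-1}$ and $F_i$, cut along $a_i$, is a solid torus with core $c_i$. After surgery we call it the *block* $V_i$, with *lower face* $F_{i-1}$ and *upper face* $F_i$. Taking indices modulo $n$, we get a decomposition of $X$ with the following properties.

- Around $a_i$ lie four sectors, belonging in order to $V_{i-1},V_i,V_{i+1},V_i$.
- The $(\theta,z)$-plane covering $T$ is tiled by *diamonds*. Those of $V_i$ have centres $(\theta,i)$ with $\theta\equiv i\pmod 2$, and vertices $(\theta\pm1,i)$, $(\theta,i\pm1)$. Each block has two diamonds on $T$.
- With its two diamonds shrunk to points, the outer boundary of $V_i$ is the unit square *grid* in $\mathbb R^2$ modulo $(1,0)$ and $(0,2)$. The rows cover $F_{i-1}$ and $F_i$ alternately. Horizontal edges cover $a_i$, and vertical edges cover $a_{i\pm1}$.

By Lemma 1 we may take $(1,0)$ and $(0,2)$ to be the oriented meridian and longitude of $L_i$. Hence:

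> If $r_i=p/q$, then $V_i$ is a solid torus with meridian $(p,2q)$.

Call the north-east and south-west corners of a grid square *positive*, and the other two *negative*. Give each diagonal the sign of its corners. A block with $r_i=2\varepsilon$ has a meridian disc that meets each face in its diagonal of sign $\varepsilon$.

**Lemma 2.** *Positive corners correspond to the north-east and south-west sides of diamonds. In particular, a corner has the same sign seen from both adjacent blocks.*

*Proof.* The identification of a truncated grid vertex with a diamond preserves the horizontal and vertical axes. Its orientation character is the same for all diamonds, since both sets of coordinates are oriented uniformly with respect to $X$. So the assertion holds everywhere or fails everywhere, independently of the datum.

Suppose it fails, and consider $(2,2,2;-3)$. The three meridian discs just described form a band. Its boundary runs in direction $(-1,1)$ and has total class $2(-3,3)=2\gamma$. Capping off in $J$ gives a sphere meeting the core of $V_1$ once. So $H_1(M)$ is infinite.

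However, $(2,2,2;-3)\sim(-2,1,1;-5)\sim(-3,0;-6)$. The linking number of $C(2,t)$ is $0$ for $t\equiv0$ and $\pm2$ for $t\equiv2\pmod4$. Hence $|H_1(M)|=4$, a contradiction. ∎

## 3. The listed surgeries are exceptional

We allow graph manifolds to be connected sums. This class is closed under Dehn filling and taking summands, and contains no hyperbolic manifold.

**Type (1).** Deleting a ring leaves an open chain, whose exterior is a graph manifold.

**Type (2).** If $r_i=0$, then $c_i$ is filled trivially, and $c_{i-1},c_{i+1}$ cobound an annulus. After surgery, a neighbourhood of this annulus becomes a Seifert manifold $Z$. Its base is a disc with two special points, each a cone point or a puncture. So $Z$ has incompressible boundary and is not $T^2\times I$. Its complement $Y$ is a surgery on $C(n-2,t)$ with a ring left unfilled.

If $M$ were hyperbolic, the torus $Y\cap Z$ would be boundary parallel or would compress in $Y$. In the first case $M\cong Z$. In the second, $Y=(D^2\times S^1)\#Y'$. Filling the ring along $\infty$ shows that $Y'$ is a graph manifold, and then so is $M$. Both cases are impossible.

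**Type (3).** If $n=2$ and an entry is $0$, the remaining curves $c_i$ all project to one circle of $P$. Cutting along the boundary of an annular neighbourhood of that circle shows that $X$ is a graph manifold. If $n=1$ and $r_1\in\mathbb Z$, then $X$ is a punctured-torus bundle. Its monodromy is a quarter turn composed with the $\pm r_1$-th power of a Dehn twist, and has trace $\pm r_1$. For $|r_1|\le2$ this bundle is a graph manifold.

**Type (5).** One flip gives $(\frac12,2,\frac12,\alpha,\frac12,2,\frac12,\beta;2)$. We construct an embedded surface $R\subset X$.

Call a rectangle in a block *thin* if it cuts off a neighbourhood of a horizontal edge. In each of $V_4,V_8$ take two parallel thin rectangles. In each of $V_2,V_6$ take one thin rectangle and the meridian disc through the positive diagonals.

Each odd block now has two disjoint arcs on each face. Three of the four arcs are vertical and one is a positive diagonal. Each of its diamonds has two arc ends on its upper half and two on its lower half. Join the upper ends to the lower ends by disjoint arcs. We obtain an embedded multicurve that rises monotonically in the grid and has total class $(1,4)$. It is therefore a meridian, and we add the disc it bounds.

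The surface $R$ is connected and consists of four discs and eight bands, so $\chi(R)=-4$. Its boundary rises monotonically through the diamonds and crosses odd diamonds 16 times. Successive odd diamonds differ by $(0,2)$ across a thin rectangle and by $(2,2)$ across a meridian disc. The latter happens four times. Thus $[\partial R]=(8,32)=4\gamma$, and $\partial R$ consists of four copies of $\gamma$.

Capping off gives a torus or Klein bottle in $M$ meeting the core of $V_1$ once. An orientable hyperbolic 3-manifold contains neither a non-separating torus nor a Klein bottle.

## 4. Reduction to one proposition

Call a datum *normal* if it is reduced and has no entry $+2$.

**Proposition 3.** *Let $(r;t)$ be normal and exceptional, and let $s$ be the number of entries equal to $3$. Then:*

- *(a) $n+t\le8+s$.*
- *(b) If $n=7$, then $t\le1$.*
- *(c) $n\le8$. If $n=8$, a cyclic shift and at most two flips give*
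$$\left(-\tfrac12,-2,-\tfrac12,\alpha,-\tfrac12,-2,-\tfrac12,\beta;\,-2\right).\tag{$*$}$$

Flipping the second entry of $(*)$ gives type (5). We prove Proposition 3 in §§5–7.

**Lemma 4.** *Every datum is equivalent to a reduced one or to one of types (1)–(3). Flips preserve reducedness, and every reduced datum can be made normal by flips.*

*Proof.* Induct on $n$. Suppose the datum is neither reduced nor of types (1)–(3), so that $n\ge2$. An entry $\pm1$ can be blown down. If there is a $0$, then $n\ge3$ and a neighbour $b$ is an integer. A blow-up and a blow-down give $(a,0,b)\sim(a+\varepsilon,0,b-\varepsilon)$, so we can make $b=1$ and blow it down.

Otherwise, take a shortest string $\varepsilon(2,3,\dots,3,2)$ and flip its first entry. This creates an entry $0$ or $\varepsilon$, or a shorter such string. Repeating, we reach a previous case.

Now flip a reduced datum, say $(a,2,b)\to(a-1,-2,b-1)$, with $n\ge3$. Since $a,b\notin\{0,1,2\}$, no entry $0,\pm1$ appears. A new positive string must end at a changed neighbour, which was a 3 next to the old 2. So a longer forbidden string was already present. Since $a,b\ne-1$, a new negative string must end at the flipped entry, next to a $-3$ that used to be $-2$. So a shorter forbidden string was already present.

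For $n=2$, both $(2,a)$ and its flip $(-2,a-2)$ are reduced exactly when $a\notin\{\infty,0,\pm1,2,3\}$.

Finally, each flip of a $+2$ decreases the number of positive integer entries, so repeated flips reach a normal datum. ∎

*Proof of Theorem B.* Parts (a) and (b) follow from Lemma 4, Proposition 3(c) and §3. For (c), mirror so that $t\ge0$ and apply Proposition 3(a). ∎

*Proof of Theorem A.* One direction is §3. For the other, Lemma 4 and Theorem B let us assume that the exceptional datum is reduced, with $n\le7$ and $t\ge0$.

It suffices to reach a datum with $n\le7$, $t\ge0$ and $n+t\le8$. Such a datum has $n-t\le6$. Blow-ups raise either of the even numbers $n\pm t$ by 2 and fix the other, so they lead to $(n,t)=(7,1)$.

While $n+t\ge10$ and there is an entry $2$, flip it. This lowers $t$ by 2 and keeps it positive. We may thus assume that the datum is normal and $n+t=8+2e$ with $e\ge1$. Proposition 3 gives $2e\le s\le n\le6$.

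A 3-move lowers $n+t$ by 2 and raises $n$ by 1. A flip of a $2$ lowers $n+t$ by 2 and fixes $n$.

If $n+e\le7$, then $e\le2$. Choose $e$ entries equal to 3. Apply a 3-move to the first, and a 3-move or a flip to the second, if there is one.

Otherwise $n=6$ and $e\in\{2,3\}$. Since $s\ge2e$, there are $e$ consecutive 3's. Apply a 3-move to the first and flip the others in turn.

In both cases we end with $n\le7$ and $n+t=8$. ∎

## 5. A singular surface

From now on $(r;t)$ is normal and exceptional.

### Reduction to the closed case

A non-hyperbolic manifold bounded by tori has infinitely many non-hyperbolic fillings on any given boundary torus. If it is reducible, infinitely many fillings of the summand containing that torus differ from $S^3$, by homology. If it is Seifert fibred, no filling is hyperbolic. Otherwise it has a nontrivial JSJ decomposition. Infinitely many fillings of the piece containing the torus are hyperbolic, or are Seifert manifolds with incompressible boundary other than $T^2\times I$. For these the JSJ tori remain essential.

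We may therefore replace each $\emptyset$ by a slope outside $\{\infty,0,\pm1,\pm2,\pm3,-\frac12,-\frac32\}$, keeping the datum normal and exceptional. This does not affect the conclusions of Proposition 3. So assume that $M$ is closed.

### Hyperbolicity of X

We use the following result [FG, Theorem 1.1]. An *angled block* is a compact oriented irreducible atoroidal 3-manifold whose boundary is divided into ideal polygons with at least three sides, with vertices of degree at least three. Its edges carry dihedral angles in $(0,\pi)$. The exterior angles must sum to $2\pi$ around each vertex, and to more than $2\pi$ along every other simple closed curve of the dual graph that bounds a disc in the block. *An orientable manifold glued from finitely many angled blocks, with angle sum $2\pi$ around every edge, is hyperbolic.*

**Lemma 5.** *$X$ is hyperbolic.*

*Proof.* Start with all angles equal to $\pi/2$, and fix $0<\delta<\pi/10$.

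In each block $V_i$ with $r_i=-2$, collapse the meridian disc through the negative diagonals to a new edge $d$. These discs are disjoint, since no two such blocks are adjacent. The block becomes an ideal tetrahedron with opposite edge pairs $(a_i,a_i)$, $(a_{i-1},a_{i+1})$, $(d,d)$. Give these the angles $\pi/2-\delta$, $\pi/2$, $\delta$. In $V_{i\pm1}$, give $d$ the angle $\pi-\delta$ and give the vertical edge $a_i$ the angle $\pi/2+\delta$. All vertex and edge sums remain correct.

Every other block has meridian $(p,2q)$ with $|p|+2|q|\ge5$. A dual curve bounding a disc in it therefore encircles a single vertex or crosses at least five grid edges. In the latter case its exterior angles sum to at least $5(\pi/2-\delta)>2\pi$. ∎

We now return to the original decomposition of §2.

**Lemma 6.** *There are a compact connected orientable surface $S$ and a map $f:(S,\partial S)\to(X,T)$ with the following properties.*

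- *(i) All boundary curves are essential in $T$. If $\nu$ of them are multiples of $\gamma$, then $\nu\ge1$ and $-\chi(S)\le\nu$.*
- *(ii) A simple closed curve with null-homotopic image bounds a disc in $S$. A proper simple arc whose image is homotopic into $T$, relative to its ends, cuts off a disc.*

*Proof.* Call a map $f:\Sigma\to M$ a *witness* if it is of one of these types:

1. a homotopically nontrivial sphere, or a disc whose boundary lies in $T$ and is essential in $J$;
2. an annulus whose boundary lies in $T$ and is essential in $J$, and which is not homotopic into $J$ relative to its boundary;
3. a $\pi_1$-injective torus.

By geometrization, $\pi_2(M)\ne0$, or $\pi_1(M)$ is finite, or it contains $\mathbb Z^2$. So a witness exists. By transversality to the core of $J$, we may assume that $\nu$ disjoint discs (*caps*) map into $J$ and their complement $S$ maps into $X$.

Choose the least type, and then the least number $|\partial S|$ of boundary curves. If the type is not 1, then $\pi_1(J)$ injects and $\pi_2(M,J)=0$. Since $X$ is hyperbolic, $\nu\ge1$. A cap with boundary trivial in $T$ could be pushed out of $J$. Also $-\chi(S)=\nu-\chi(\Sigma)\le\nu$. This proves (i).

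Suppose that a nontrivial, non-peripheral simple closed curve $c\subset S$ is homotopic in $X$ into $T$. Arrange that $f(c)\subset T$.

If $c$ bounds a disc $\Delta\subset\Sigma$, minimality shows that $\Delta$ is not a witness. So $f(c)$ bounds a disc $\Delta'$ in $J$. The sphere $\Delta\cup\Delta'$ is not a witness either. We can therefore replace $\Delta$, which contains at least two caps, by the single cap $\Delta'$. This contradicts minimality.

If $c$ is essential in $\Sigma$, its image is essential in $J$. Cutting along $c$ gives one or two annuli, which are not witnesses by minimality. Then $f$ is homotopic into $J$, again a contradiction. So no such $c$ exists, and the first half of (ii) follows.

Next consider an arc joining different boundary curves of $S$ and homotopic into $T$. It merges two caps, or merges a cap with $\partial\Sigma$, or cuts the annulus $\Sigma$ into a disc with boundary in $J$. The first two cases contradict minimality. In the third, $\pi_2(M,J)=0$ shows that $f$ is not a witness.

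Finally, suppose that an essential arc from a boundary curve $c_0$ to itself is homotopic into $T$. A neighbourhood of their union is a pair of pants homotopic into $T$. Take another boundary curve of these pants. By the above it is parallel to a boundary curve $c_1\neq c_0$ of $S$. The annulus between them is homotopic into $T$ because $X$ is hyperbolic. This gives an arc from $c_0$ to $c_1$ of the kind just excluded. ∎

### Normal form

Make $f$ transverse to the edges and faces. Call the preimages of edges *nodes*. Within the homotopy class minimise, in order, the number of nodes, the number of points of $\partial S$ mapped to faces, and the number of closed curves mapped into faces. The standard moves (compare [L, §4] and [FG, §2.2]) exclude the following from the preimage of a face.

- *A closed curve.* By (ii) it bounds a disc, which can be homotoped into the face and pushed off.
- *An arc from a side of the square to itself, or from a corner to an adjacent side.* Pushing it across that side removes nodes.
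- *An arc from a corner to itself.* By (ii) it cuts off a disc, which can be pushed into $T$ and across the face.

Five kinds of *arcs* remain:

- a *rail* joins adjacent corners;
- a *diagonal* joins opposite corners;
- a *spoke* joins a corner to a non-adjacent side;
- a *turn* joins adjacent sides;
- a *crossbar* joins opposite sides.

A spoke has the sign of its corner, and a turn has the sign of the corner it cuts off. Seen from a block, a spoke is *flat* if it ends on a vertical edge, and *steep* otherwise. Every spoke is flat from one side of its face and steep from the other. Likewise, rails and crossbars are horizontal from one side and vertical from the other.

The arcs cut $S$ into *pieces*, each mapped to a block. They cut $\partial S$ into *passages*, each mapped to a diamond. For a piece $\Pi$ with $k$ passages and $m$ corners at nodes, put
$$\operatorname{area}(\Pi)=2k+m-4\chi(\Pi).$$
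Four corners meet at a node and two at the end of a passage. Hence
$$\sum_\Pi\operatorname{area}(\Pi)=-4\chi(S)\le4\nu. \tag{5.1}$$

## 6. Length and area

### Weights

Fix $\lambda\in[0,1]$ and a number $h_i\in[0,1]$ for each face $F_i$. An arc end at a corner of $F_i$ of sign $\varepsilon$ will receive two *weights* $w,w'$, one seen from each side of the face, with
$$w+w'=h_i+\varepsilon\lambda. \tag{6.1}$$
For a rail, the weight is $h_i$ from the side where it is vertical and $\varepsilon\lambda$ from the side where it is horizontal. For diagonals and spokes we use three systems.

A *cluster* is a maximal string of entries in $\{-2,-3\}$ that contains a $-2$. Since the datum is reduced, a cluster is finite and contains exactly one $-2$. Call its blocks *special*.

**Systems I ($\lambda=0$) and II ($\lambda=\frac13$).** All $h_i=1$.

- Positive flat spokes, diagonals and steep spokes have weights $\frac13$, $\frac{1+\lambda}2$ and $\frac23+\lambda$, respectively.
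- In a face of a special block, negative diagonals and spokes have weight $0$ from the side towards the cluster's $-2$, and $1-\lambda$ from the other side.
- In every other face they have weight $\frac{1-\lambda}2$ from both sides.

**System III ($\lambda=1$).** Put $h_i=1-\frac12\#\{j\in\{i,i+1\}:r_j=3\}$. Seen from a block with coefficient 3, positive diagonals and spokes have weight $\frac12$, and negative ones have weight $-\frac12$. Seen from any other block, these weights are $1$ and $0$.

All three systems satisfy (6.1) and the following.

- **(W1)** All weights lie in $[-1,1]$. In I and II they exceed $-1$.
- **(W2)** Seen from a $(-2)$-block, negative diagonals and spokes have weight $0$.
- **(W3)** In a block with coefficient $3\varepsilon$, take one arc of sign $\varepsilon$ in each face, and let $\sigma$ be the sum of their weights. For a flat spoke and a diagonal, $0\le\sigma\le1$. For two diagonals, $|\varepsilon\lambda+\sigma|\le2$, strictly in I and II.

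Choose numbers $H_i$ with $H_{i+1}-H_i=h_i$, and give the diamond centre $(\theta,i)$ the *value* $\lambda\theta+H_i$. An arc end on that diamond receives this value plus its weight if it lies on the upper half, and minus its weight if it lies on the lower half. By (6.1) and Lemma 2, the two adjacent diamonds assign the same value.

The *length* of a passage is the absolute difference of the values at its ends. If these have weights $w_1,w_2$, the length is $|w_1+w_2|$ when the passage changes rows of the grid, and $|w_1-w_2|$ otherwise. It is at most 2. Let $\operatorname{len}(\Pi)$ be the total length of the passages of $\Pi$.

Along $\gamma$ the value changes by
$$\ell=\lambda t+\sum_{i=1}^n h_i.$$
In systems I, II, III this equals $n$, $n+t/3$, $n+t-s$, respectively. The triangle inequality gives
$$\nu|\ell|\le\sum_\Pi\operatorname{len}(\Pi). \tag{6.2}$$

**Lemma 7.** *In all three systems, every piece satisfies $\operatorname{len}(\Pi)\le2\operatorname{area}(\Pi)$.*

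*Proof.* We always have $\operatorname{len}(\Pi)\le2k$. If $\Pi$ is not a disc, then $\operatorname{area}(\Pi)\ge2k+m>k$, and the inequality is strict. For a disc, $\operatorname{area}(\Pi)=k+(k+m-4)$. This settles the case $k+m\ge4$.

The boundary of a disc in a block with coefficient $p/q$ lifts to a path in the grid. Its total displacement is an integer multiple of $(p,2q)$. The path makes $k+m$ steps from square to square, each changing either coordinate by at most 1.

If $k=0$, the steps cross edges and never backtrack. Hence $m\ge4$. Equality holds only for a *link*, which encircles one grid vertex, or for a monotone *staircase* of displacement $\pm(-2,2)$ in a $(-2)$-block.

Now let $k\ge1$ and $k+m\le3$. By normality, the total displacement is $0$, or $\pm(-2,2)$ in a $(-2)$-block, or $\pm(3\varepsilon,2)$ in a $3\varepsilon$-block. The passages divide the path into $k$ *segments* joining grid points. The vector of a segment is:

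- with no node, a nonzero vector with entries in $\{0,\pm1\}$;
- with one node, $(\pm2,0)$ or $(\pm2,\pm1)$, or one of these with coordinates exchanged;
- with two nodes and a crossbar, $(\pm3,0)$ or $(\pm3,\pm1)$, or one of these with coordinates exchanged;
- with two nodes and a turn, a vector with both entries in $\{\pm1,\pm2\}$.

Up to order and overall sign, this leaves the following possibilities.

| row | $(k,m)$ | area | block | segments | length |
|---|---|---|---|---|---|
| 1 | $(1,2)$ | 0 | $-2$ | $(-2,2)$ | $0$ |
| 2 | $(2,0)$ | 0 | any | $u,-u$ | $0$ |
| 3 | $(2,0)$ | 0 | $-2$ | $(-1,1),(-1,1)$ | $0$ |
| 4 | $(2,1)$ | 1 | $-2$ | $(-1,2),(-1,0)$ | $2\lambda$ |
| 5 | $(2,1)$ | 1 | $-2$ | $(-2,1),(0,1)$ | $\le2$ |
| 6 | $(2,1)$ | 1 | $3\varepsilon$ | $(2\varepsilon,1),(\varepsilon,1)$ | $\le2$ |
| 7 | $(3,0)$ | 2 | any | $(\varepsilon,0),(0,1),(-\varepsilon,-1)$ | $\le2$ |
| 8 | $(3,0)$ | 2 | $-2$ | $(-1,0),(0,1),(-1,1)$ | $\le2$ |
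| 9 | $(3,0)$ | 2 | $3\varepsilon$ | $(\varepsilon,0),(\varepsilon,1),(\varepsilon,1)$ | $\le4$ |

We check the lengths. In row 2 the arcs are rails along the same edge or copies of the same diagonal, so corresponding ends have equal values. Rows 1, 3, 4 and 5 follow from (W2), and row 6 from (W3).

For rows 7–9, put $\varphi(u)=\lambda u_1$ for a horizontal segment $u=(u_1,0)$. For any other segment $u=(u_1,u_2)$, let $\varphi(u)$ be $u_2$ times its weight. The passage between consecutive segments $u,u'$ has length $|\varphi(u)+\varphi(u')|$. So the total length is
$$2\max\{|\varphi_1+\varphi_2+\varphi_3|,\ |\varphi_1|,\ |\varphi_2|,\ |\varphi_3|\}.$$
Let $h$ be the weight of the vertical rail. In row 7 the sum is $\varepsilon\lambda+h-w$, where $w$ is the weight of the diagonal; this is itself a weight by (6.1). In row 8 the sum is $h-\lambda$. Both lie in $[-1,1]$. Row 9 follows from (W3). ∎

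Combining (5.1), (6.2) and Lemma 7 gives
$$\nu|\ell|\le\sum\operatorname{len}(\Pi)\le2\sum\operatorname{area}(\Pi)\le8\nu. \tag{6.3}$$
Therefore
$$n\le8,\qquad n+t/3\le8,\qquad n+t-s\le8 .$$
This proves Proposition 3(a). For (b) and (c), two cases remain: $(n,t)=(7,3)$ in system II, and $n=8$ in system I. In both, $\ell=8$.

## 7. The equality cases

Work in system I or II with $\ell=8$. Equality holds throughout (6.3). Thus the total area is positive, the value is weakly monotone along each boundary curve, and every piece satisfies $\operatorname{len}=2\operatorname{area}$. A boundary curve that is not a multiple of $\gamma$ must have length zero.

The inequalities for rows 4, 7, 8 and 9 are strict. So every piece is one of the following:

- a link, whose four turns alternate in sign;
- a staircase or a disc of row 1, which lies in a $(-2)$-block and has only positive turns;
- a *bigon* (rows 2 and 3);
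- a *wedge* (rows 5 and 6), with two flat spokes and two passages of length 1;
- a *full disc*, with $k\ge1$, $k+m=4$ and all passages of length 2.

By (W1), every passage of a full disc changes rows, and all its arc ends at corners have weight 1. Apart from vertical rails, weight 1 occurs only on negative arcs in system I, and only on positive steep spokes in system II. Put $\varepsilon_0=-1$ in system I and $\varepsilon_0=+1$ in system II.

### 7.1. Quadrilaterals and hubs

**Lemma 8.** *There are no turns.*

*Proof.* First suppose that a full disc has a turn. Its boundary changes rows an even number of times. This excludes $(k,m)=(2,2)$, where it would change rows three times. So $(k,m)=(1,3)$, and the boundary crosses one horizontal and two vertical edges.

At least one of its two spokes is then flat. So we are in system I, and both spokes are negative. They have weight 1 and lie in different faces, so the coefficient of the block is not $-3$. After orienting suitably, the passage is the step $(-1,1)$. The total displacement has odd first coordinate, so it is a nonzero multiple of $(p,2q)$. It must be $(-3,2)$, $(-1,2)$ or $(1,2)$. The coefficient is then $-3$ or $\pm1$, a contradiction.

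Now suppose there is a link. Since $S$ is connected and has boundary, some link $\Lambda$ shares a turn with a piece $\Pi$ that is not a link. Then $\Pi$ lies in a $(-2)$-block and the turn is positive. Let $\Pi,\Lambda,\Lambda',\Pi'$ be the pieces in order around an endpoint of this turn.

The arc between $\Lambda$ and $\Lambda'$ is a negative turn, so $\Lambda'$ is a link. The arc between $\Lambda'$ and $\Pi'$ is therefore a positive turn. If $\Pi'$ were a link, it would share a negative turn with $\Pi$, which is impossible. Thus $\Pi$ and $\Pi'$ lie in adjacent $(-2)$-blocks, contrary to reducedness.

So there are no links. Any turn would now lie between two adjacent $(-2)$-blocks, which is again impossible. ∎

Only bigons, wedges and full discs remain. Every spoke is steep from one side, where it belongs to a full disc and has weight 1. It therefore has sign $\varepsilon_0$, and weight less than 1 from the other side. So full discs have no flat spokes. Having no turns either, they cross only horizontal edges. No piece now has a crossbar joining vertical edges, so there are no crossbars at all.

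Each segment of a full disc is thus a vertical rail, a diagonal $\pm(\varepsilon_0,1)$, or a pair of steep spokes $\pm(\varepsilon_0,2)$. Since all passages change rows, the boundary is vertically monotone. Its displacement is $\pm(\varepsilon_0c,4)$, where $c\le4$ counts the segments that are not rails. The coefficient of the block is therefore $\varepsilon_0c/2$. Normality and (W2) force
$$c\in\{1,3\}. \tag{7.1}$$

Two nodes would give $c=2$. So a full disc is of one of two kinds. It may have no node and two arcs in each face; we then call it a *quadrilateral*. Or it has one node, and in each face one spoke and one further arc.

Around a node on $a_i$ there are two full discs in $V_i$ and one wedge in each of $V_{i\pm1}$. Call these four pieces a *hub at $i$*. Every piece of positive area is a quadrilateral or belongs to exactly one hub.

Bigons join into strips. No strip closes up, since $S$ is connected and has positive area. Hence the rails and diagonals of the positive-area pieces are *paired* by possibly empty strips of bigons. The pairing preserves values, and matches rails with rails and diagonals with diagonals of the same sign. Every boundary curve meets a piece of positive area. It therefore has positive length and is a multiple of $\gamma$.

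### 7.2. Proof of Proposition 3(b)

Suppose $(n,t)=(7,3)$ and use system II. Diagonals have weight less than 1, so full discs have none. By (7.1) there are no quadrilaterals. Hence there is a hub, say at $i$. Its spokes are positive, so its wedges are of row 6 and $r_{i\pm1}=3$.

The wedge in $V_{i+1}$ has a positive diagonal in $F_{i+1}$. A strip starting there contains only bigons of row 2, so it ends at another wedge with a diagonal in $F_{i+1}$. By monotonicity of the value, that wedge lies in $V_{i+2}$. Its spokes lie in $F_{i+2}$ and its node lies on $a_{i+3}$.

So a hub at $i$ forces a hub at $i+3$. Since $n=7$, there are hubs at every index. But a hub at $i+1$ requires $r_{i+1}\in\{\frac12,\frac32\}$, whereas $r_{i+1}=3$. This contradiction proves (b). ∎

### 7.3. Proof of Proposition 3(c)

Let $n=8$ and use system I with $H_i=i$. Each arc has a value in $\mathbb Z/8$, which we call its *height*. The arcs of a full disc in $V_i$ have heights $i\pm1$. Apart from its spokes, a hub at $i$ has two arcs at each height $i\pm1$ and one at each height $i\pm2$.

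By (7.1) and the definition of the weights:

- A block containing a full disc has coefficient $-\frac12$ or $-\frac32$. It is not special, and it has a special neighbour.
- If there is a hub at $i$, both $V_{i-1}$ and $V_{i+1}$ are special.

Let $A_i$ be the number of hubs at $i$, let $Q_i$ be the number of quadrilaterals in $V_i$, and put $B_i=A_i+Q_i$. By monotonicity, each pair of arcs at height $e$ joins a piece below that height to a piece above it. Thus
$$2B_{e-1}+A_{e-2}=2B_{e+1}+A_{e+2}. \tag{7.2}$$

**Step 1.** *After a cyclic shift, $B_1=B_3=B_5=B_7=B>0$ and $B_i=0$ for even $i$. If there are hubs, we may also assume $A_1,A_5>0$.*

If there are no hubs, shift so that $B_1>0$. Then (7.2) shows that the odd $B_i$ are equal.

Otherwise shift so that $A_1$ is maximal. Then $V_0,V_2$ are special, so $B_0=B_2=0$. Equation (7.2) at $e=2$ gives $2B_1=2B_3+A_4$. Since $A_4\le A_1\le B_1$, we get $B_3>0$. So $V_3$ is not special, whence $A_4=0$ and $B_3=B_1$. Symmetrically, $A_6=0$ and $B_7=B_1$. At $e=4$ we now get $B_5=B_3$.

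In either case no odd block is special, so the even $B_i$ vanish. Finally, (7.2) at $e=3$ gives $A_1=A_5$.

In particular, every special block is an isolated $(-2)$-block with even index. All diagonals and spokes lie in faces of such blocks.

**Step 2.** *We have $r_1+r_5=r_3+r_7$. If there are hubs, all four odd entries are equal. Both neighbours of an odd entry $-\frac32$ equal $-2$.*

At an even height $e$ there are $2B$ pairs of arcs. Let $f_e$ be the proportion of them that are diagonals. If $f_e>0$, then $r_e=-2$. Let $i$ be odd.

If $r_i=-\frac12$, a quadrilateral in $V_i$ has one diagonal and a hub at $i$ has none. Hence
$$f_{i\pm1}\le\tfrac12,\qquad f_{i-1}+f_{i+1}=\tfrac12-\tfrac{A_i}{2B}.$$
If $r_i=-\frac32$, a quadrilateral has three diagonals and a hub has four. Hence
$$f_{i\pm1}\ge\tfrac12,\qquad f_{i-1}+f_{i+1}=\tfrac32+\tfrac{A_i}{2B}.$$
This proves the last assertion of Step 2.

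Without hubs, both $r_1+r_5$ and $r_3+r_7$ equal $-(f_0+f_2+f_4+f_6)$. If $A_i>0$, the displayed inequalities are strict, which forces $r_{i\pm2}=r_i$. Applying this at $i=1$ and $i=5$ completes the step.

**Step 3.** *We have $t=r_1+r_3+r_5+r_7$.*

Orient $\partial S$ so that the value increases. Its total class is a positive multiple of $(t,8)$. To compute it, move each rail end to the end of the parallel edge. Move each end of a diagonal or spoke on $\partial S$ to the centre of the adjacent diamond of a $(-2)$-block.

A passage of a bigon then has vector $0$, and a passage of a wedge has vector $(0,1)$. A passage of a full disc has vector $(-j,2)$, where $j$ is the number of its ends on diagonals or spokes. A full disc in $V_i$ has $2c=-4r_i$ such ends. Thus a quadrilateral contributes $(4r_i,8)$ and a hub contributes $(8r_i,16)$. We obtain
$$[\partial S]=\sum_{i\text{ odd}}(Q_i+2A_i)\,(4r_i,8).$$
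Without hubs the four coefficients $Q_i+2A_i$ are equal, and with hubs the four $r_i$ are equal. Either way the formula for $t$ follows.

**Step 4.** Flips at even positions preserve the identity of Step 3. By Step 2 there are three cases.

- *All odd entries are $-\frac12$.* Each has a neighbour $-2$, so two opposite even entries equal $-2$. After a shift, $r_2=r_6=-2$.
- *Exactly two odd entries are $-\frac32$.* They are not opposite, so after a shift they are $r_7$ and $r_1$. Then $r_6=r_8=r_2=-2$. Flip $r_8$.
- *All odd entries are $-\frac32$.* All even entries are $-2$. Flip $r_4$ and $r_8$.

In each case we end with all odd entries $-\frac12$, with $r_2=r_6=-2$, and with $t=-2$. This is $(*)$. Proposition 3 is proved, and with it Theorems A and B. ∎

## References

[A] I. Agol, *Bounds on exceptional Dehn filling*, Geom. Topol. 4 (2000), 431–449.

[BHS] A. F. Beardon, M. Hockman, I. Short, *Geodesic continued fractions*, Michigan Math. J. 61 (2012), 133–150.

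[BW] M. Brittenham, Y.-Q. Wu, *The classification of exceptional Dehn surgeries on 2-bridge knots*, Comm. Anal. Geom. 9 (2001), 97–113.

[FG] D. Futer, F. Guéritaud, *Angled decompositions of arborescent link complements*, Proc. London Math. Soc. 98 (2009), 325–364; arXiv:math/0610775.

[GS] F. Guéritaud, S. Schleimer, *Canonical triangulations of Dehn fillings*, Geom. Topol. 14 (2010), 193–242.

[HP] S. L. Ham, J. S. Purcell, *Geometric triangulations and highly twisted links*, arXiv:2005.11899.

[IJM] K. Ichihara, I. D. Jong, H. Masai, *Complete exceptional surgeries on two-bridge links*, preprint, 2019.

[L] M. Lackenby, *Word hyperbolic Dehn surgery*, Invent. Math. 140 (2000), 243–282; arXiv:math/9808120.

[M] B. Martelli, *Dehn surgery on the minimally twisted seven-chain link*, arXiv:1808.08430.

[MP] B. Martelli, C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. 14 (2006), 969–1026.

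[MPR] B. Martelli, C. Petronio, F. Roukema, *Exceptional Dehn surgery on the minimally twisted five-chain link*, arXiv:1109.0903.
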